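\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}[1]{\mathbb E\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\hA}{\mathsf A}
\newcommand{\hR}{\mathsf R}
\newcommand{\Pc}{P_{\mathrm c}}
\allowdisplaybreaks

\begin{document}

\title{The Second-Order Limit of Variable-Length Feedback Codes over Memoryless Channels with Arbitrary Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study variable-length feedback (VLF) codes over memoryless channels with arbitrary alphabets. For a discrete memoryless channel with capacity $C$ and finite maximal divergence $C_1$, Yavas (2026) proves that the largest log codebook size at average decoding time $N$ and error probability $\epsilon$ is $\frac{NC}{1-\epsilon}-\frac{C}{C_1}\log N+o(\log N)$. We replace finiteness of the alphabets and of $C_1$ by a uniform bound on one moment, of any order $p>1$, of the information density. The second-order term then has two parts. One is the cost of confirming a decision. The other is the integral of the gap between $C$ and the capacity computed from a truncated information density. For finite $C_1$, the expansion above holds if and only if this integral, taken up to $L$, is $o(\log L)$. When the gap is regularly varying with index in $(-1,0)$, the second-order term is polynomial in $N$, and we find its exact asymptotics. For light-tailed channels, including the amplitude-constrained Gaussian channel, we determine the fundamental limit up to an additive constant. The moment condition cannot be dropped: we construct a channel with finite $C_1$ that has no logarithmic term and violates Burnashev's formula.
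\end{abstract}

\section{Introduction}

In a variable-length feedback (VLF) code, the encoder sees the past channel outputs and the decoder chooses when to stop. Consider a discrete memoryless channel (DMC) with capacity $C>0$, and let $C_1$ be the largest Kullback--Leibler (KL) divergence between two of its conditional output distributions. Burnashev~\cite{Burnashev} proves that the best error exponent falls linearly from $C_1$ at rate zero to zero at rate $C$. The scheme of Yamamoto and Itoh~\cite{YI} and the converse of Berlin \emph{et al.}~\cite{Berlin} explain this line by a communication phase followed by a confirmation phase. Nakibo\u{g}lu and Gallager~\cite{NG} extend the exponent to cost constraints and to a class of channels with arbitrary alphabets.

Let $M^*(N,\epsilon)$ be the largest number of messages compatible with average decoding time $N$ and error probability $\epsilon$. For DMCs and fixed $\epsilon$, Polyanskiy \emph{et al.}~\cite{PPV} show that $\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}+O(\log N)$. Yavas and Tan~\cite{YT} achieve the second-order term $-\frac{C}{C_1}\log N$ with a further loss of $\log\log N+O(1)$. In~\cite{YavasPM}, Yavas reduces this loss to $O(1)$ for a class of binary-input symmetric channels that includes the binary-input Gaussian channel.

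The closest earlier result is~\cite[Th.~1]{Yavas}. For every DMC with $C>0$ and $C_1<\infty$, it gives
\begin{align}
\log M^*(N,\epsilon_N)=\frac{NC}{1-\epsilon_N}-\frac{C}{C_1}A_N+o(A_N),\qquad A_N\triangleq\max\left\{\log N,\log\frac1{\epsilon_N}\right\},\label{eq:source}
\end{align}
provided that $\epsilon_N$ is bounded away from one and $\frac1N\log\frac1{\epsilon_N}$ stays below a constant smaller than $C_1$. The converse in~\cite{Yavas} uses the size of the input alphabet and uniform bounds on the likelihood ratios. It leaves open whether~\eqref{eq:source} holds for other memoryless channels, and what replaces it if it does not.

\subsection{Main Contributions}

We consider every memoryless channel whose information density has a uniformly bounded moment of some order $p>1$. A bounded first moment already follows from $C<\infty$. Let $C(u)$ be the capacity computed with the information density truncated at $u$, and set
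\begin{align}
R(L)\triangleq\frac1{C^2}\int_0^L\big(C-C(u)\big)\,du.\label{eq:R}
\end{align}
Let $S(a)$ be the least expected time needed to confirm a hypothesis with false-confirmation probability $e^{-a}$. Put $L=\log M$ and $A=\max\{\log L,\log\frac1\epsilon\}$. Theorem~\ref{thm:main} shows that, up to lower-order terms, the least expected decoding time divided by $1-\epsilon$ lies between
\begin{align}
\frac LC+S(A)+R(L)-R(L^\gamma)\qquad\text{and}\qquad\frac LC+S(A)+R(L)
\end{align}
for every $\gamma\in(\frac1p,1)$. The term $R$ arises because a channel use cannot deliver more information than remains to be learned. It is bounded for a DMC.

The theorem has three consequences. First, for $C_1<\infty$, the expansion~\eqref{eq:source} holds if and only if $R(L)=o(\log L)$. Second, if $C-C(u)$ is regularly varying with index in $(-1,0)$, we obtain the exact second-order term, which is polynomial in $N$. Third, for light-tailed channels the remainder in~\eqref{eq:source} is $O(1)$. This covers the Gaussian channel with any bounded input set.

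Theorem~\ref{thm:sharp} shows that the new term occurs, that the converse fails for $p=1$, and that the order of our remainder is optimal for every $p>1$. We do not determine the constant in every case. For instance, if $C-C(u)\sim c/u$, our bounds show that the second-order term is of order $\log N$, but their coefficients differ.

Several ingredients are borrowed. Threshold decoding and stopping at time zero come from~\cite{PPV}. Splitting a converse at a posterior threshold comes from~\cite{Berlin}, and the observation that good codes make almost all their errors early comes from~\cite[Th.~2]{Yavas}. Setting likely candidates aside for verification is familiar from noisy search~\cite{BH,GX}. The function $S$ is a controlled version of the sample size of a test of power one~\cite{RS}. Our estimates for $S$ parallel Erickson's renewal inequality~\cite{Erickson}, and $R$ parallels Sgibnev's correction to the renewal function~\cite{Sgibnev}.

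\subsection{Paper Organization}

Sections~\ref{sec:notation} and~\ref{sec:problem} define the channel quantities and the codes. Section~\ref{sec:main} states the results, Section~\ref{sec:support} develops the tools for the converse, and Sections~\ref{sec:proof} and~\ref{sec:sharp} give the proofs. Section~\ref{sec:conclusion} concludes. The achievability proof and the proof of Lemma~\ref{lem:basic} are in the appendices.

\section{Notation and Definitions}\label{sec:notation}

Logarithms are natural, $[M]\triangleq\{1,\dots,M\}$, $z^+\triangleq\max\{z,0\}$, and $z^-\triangleq(-z)^+$. The letters $K$ and $c$ denote positive finite constants that may change from line to line. They depend only on the channel and on parameters that have been declared fixed.

The channel is a probability kernel $x\mapsto P_x$ between standard Borel spaces, used memorylessly. We write $\mathbb E_x$ for expectation under $Y\sim P_x$. For an input distribution $P$ with output distribution $P_Y$, let $\imath_P(x;y)\triangleq\log\frac{dP_x}{dP_Y}(y)$ and $I(P)\triangleq\E{\imath_P(X;Y)}$. We always assume that $C\triangleq\sup_PI(P)$ satisfies $0<C<\infty$. By Kemperman's theorem~\cite{Kemperman}, there is a unique distribution $Q$ with $D(P_x\|Q)\le C$ for all $x$. It satisfies
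\begin{align}
I(P)+D(P_Y\|Q)=\int D(P_x\|Q)\,dP(x)\le C.\label{eq:golden}
\end{align}
Let $\imath(x;y)\triangleq\log\frac{dP_x}{dQ}(y)$ and $\Lambda_{x,x'}\triangleq\log\frac{dP_x}{dP_{x'}}(Y)$. Under $P_x$, the latter takes values in $(-\infty,\infty]$. Set $C_1\triangleq\sup_{x,x'}D(P_x\|P_{x'})\in(0,\infty]$. For $u\ge0$, define
\begin{align}
C(u)\triangleq\sup_P\E{\min\{\imath_P(X;Y),u\}},\qquad
\delta(u)\triangleq C-C(u),\qquad
C_1(u)\triangleq\sup_{x,x'}\mathbb E_x[\min\{\Lambda_{x,x'},u\}],
\end{align}
and define $R$ by~\eqref{eq:R}.

We often use the following fact. A log-likelihood ratio $Z$, evaluated under its numerator, has $\E{e^{-Z}}\le1$. Hence $\Prob{Z<-u}\le e^{-u}$ and $\E{Z^-}\le1$. By Ville's inequality, the same two bounds hold for the infimum of a log-likelihood-ratio process. Wald's identity is applied only to integrable stopping times and to increments with bounded conditional absolute means.

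Our two conditions on the channel are
\begin{align*}
(\mathrm M_p)\qquad&V_p\triangleq\sup_x\mathbb E_x|\imath(x;Y)|^p<\infty,\\
(\mathrm L)\qquad&\int_0^\infty\psi(u)\,du<\infty,\quad\text{where }\psi(u)\triangleq\sup_{x,x'}\mathbb E_x[(\Lambda_{x,x'}-u)^+].
\end{align*}
Condition $(\mathrm M_1)$ always holds. Every DMC satisfies $(\mathrm M_p)$ for all $p$, and it satisfies $(\mathrm L)$ if $C_1<\infty$.

\begin{definition}
A \emph{test} consists of a random seed, two input strategies $\hA$ and $\hR$ that map the seed and the past outputs to the next input, and a stopping time $\sigma\in\{0,1,\dots,\infty\}$ for the seed and the outputs. The test \emph{accepts} at time $\sigma$ if $\sigma<\infty$. It has \emph{level} $a$ if $\mathbb P_{\hR}[\sigma<\infty]\le e^{-a}$. We let $S(a)$ be the infimum of $\mathbb E_{\hA}[\sigma]$ over tests of level $a$. In particular, $S(a)=0$ for $a\le0$.
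\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $S$ is non-decreasing and subadditive, and $S(a)\le S(1)(1+a^+)<\infty$.
\item[(b)] For $a>0$ and every $u$ with $C_1(u)>0$,
\begin{align}
\frac{a-1}{\min\{C_1,C_1(a)+1\}}\le S(a)\le\frac{a+u}{C_1(u)}.
\end{align}
Hence $S(a)/a\to1/C_1$ and $S(a)=\Theta(a/C_1(a))$ as $a\to\infty$.
\item[(c)] The gap $\delta$ takes values in $[0,C]$ and decreases to zero. Under $(\mathrm M_2)$, $R$ is bounded. Under $(\mathrm M_p)$ with $1<p<2$, $R(L)=O(L^{2-p})$.
\item[(d)] Condition $(\mathrm L)$ implies $(\mathrm M_2)$, $C_1<\infty$, and $S(a)=a/C_1+O(1)$ for $a\ge0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:basic}.
\end{IEEEproof}

\section{Problem Formulation}\label{sec:problem}

We use the model of~\cite[Def.~1]{PPV}.

\begin{definition}
Let $W$ be uniform on $[M]$, and let $U$ be common randomness independent of $W$. An $(N,M,\epsilon)$-VLF code consists of measurable encoders $X_t=\mathsf f_t(U,W,Y^{t-1})$, a stopping time $\tau\ge0$ of the filtration $\mc F_t\triangleq\sigma(U,Y^t)$, and an $\mc F_\tau$-measurable estimate $\widehat W$, such that $\E{\tau}\le N$ and $\mathbb P[\widehat W\ne W]\le\epsilon$.
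\end{definition}

We place no restriction on $U$, since three values suffice by the Carath\'eodory argument in~\cite[Th.~19]{PPV}. Let $M^*(N,\epsilon)$ be the largest $M$, and $N^*(M,\epsilon)$ the infimum of all $N$, for which such a code exists.

\section{Main Results}\label{sec:main}

\subsection{The Second-Order Limit}

For a channel satisfying $(\mathrm M_p)$, define the remainder
\begin{align}
r(a)\triangleq\begin{cases}1,&\text{if $(\mathrm L)$ holds},\\1+S(a)^{1/p},&\text{otherwise}.\end{cases}
\end{align}

\begin{theorem}\label{thm:main}
Consider a memoryless channel with $0<C<\infty$ that satisfies $(\mathrm M_p)$ for some $p>1$. Fix $\bar\epsilon,\eta\in(0,1)$ and $\gamma\in(\frac1p,1)$. There is a constant $K$ such that, for all $M\ge3$ and $\epsilon\in(0,\bar\epsilon]$, with $L\triangleq\log M$ and $A\triangleq\max\{\log L,\log\frac1\epsilon\}$,
\begin{align}
\frac{N^*(M,\epsilon)}{1-\epsilon}&\le\frac LC+S(A)+(1+\eta)R(L)+Kr(A),\label{eq:ach}\\
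\frac{N^*(M,\epsilon)}{1-\epsilon}&\ge\frac LC+S(A)+(1-\eta)\big[R(L)-R(L^\gamma)\big]-Kr(A).\label{eq:conv}
\end{align}
With $\log(2+S(A))$ in place of $r(A)$, the bound~\eqref{eq:ach} holds for every memoryless channel with $0<C<\infty$.
\end{theorem}
\begin{IEEEproof}
The converse is proved in Section~\ref{sec:proof} and the achievability bound in Appendix~\ref{app:ach}.
\end{IEEEproof}

\begin{corollary}\label{cor:main}
Assume $(\mathrm M_p)$ for some $p>1$. Write $\bar N\triangleq\frac N{1-\epsilon}$ and $A_N\triangleq\max\{\log N,\log\frac1\epsilon\}$.
\begin{enumerate}
\item Suppose that $C_1<\infty$. If $R(L)=o(\log L)$, then, as $N\to\infty$ and uniformly in $\epsilon\in(0,\bar\epsilon]$,
\begin{align}
\log M^*(N,\epsilon)=\left(C\bar N-\frac C{C_1}A_N\right)^++o(A_N).\label{eq:iff}
\end{align}
Conversely, if~\eqref{eq:iff} holds for one fixed $\epsilon\in(0,1)$, then $R(L)=o(\log L)$.
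\item If $p\ge2$, then, uniformly in $N\ge1$ and $\epsilon\in(0,\bar\epsilon]$,
\begin{align}
\log M^*(N,\epsilon)=C\big(\bar N-S(A_N)\big)^++O\big(r(A_N)\big).
\end{align}
In particular, under $(\mathrm L)$, the remainder in~\eqref{eq:iff} is $O(1)$.
\item If $\delta$ is regularly varying with index $-\beta$, where $0<\beta<1$, then, for fixed $\epsilon\in(0,1)$ and $N\to\infty$,
\begin{align}
\log M^*(N,\epsilon)=C\bar N-(1+o(1))\frac{\bar N\,\delta(C\bar N)}{1-\beta}.
\end{align}
\end{enumerate}
\end{corollary}

\begin{IEEEproof}
We first show that, for $N\ge1$ and $\epsilon\le\bar\epsilon$,
\begin{align}
-2CR(C\bar N)-Kr(A_N)\le\log M^*(N,\epsilon)-C\big(\bar N-S(A_N)\big)^+\le Kr(A_N).\label{eq:invert}
\end{align}
If $\log M\le C\bar N$, then $A\le A_N+K$. Hence~\eqref{eq:ach} and the subadditivity of $S$ give the left inequality. For the right inequality, put $L=\log M^*$. We may assume that $M^*\ge3$ and $L>C(\bar N-S(A_N))$. By~\eqref{eq:conv}, $L\le KN$, so $A\le A_N+K$. If $A_N=\log\frac1\epsilon$, then $A\ge A_N$. Otherwise $L>C\bar N-K(1+\log N)$, so $N\le KL$ and $A\ge A_N-K$. In both cases $|S(A)-S(A_N)|\le K$, and~\eqref{eq:conv} gives the claim.

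Part 2 and the first assertion of part 1 follow from~\eqref{eq:invert} and Lemma~\ref{lem:basic}. If~\eqref{eq:iff} holds for a fixed $\epsilon$, then $\frac{N^*(M,\epsilon)}{1-\epsilon}\le\frac LC+\frac{\log L}{C_1}+o(\log L)$. By~\eqref{eq:conv} and the Lipschitz continuity of $R$, we get $R(L)-R(L^\gamma)=o(\log L)$ over real $L$. Summing this relation over $L,L^\gamma,L^{\gamma^2},\dots$ gives $R(L)=o(\log L)$.

In part 3, Karamata's theorem gives $R(L)\sim\frac{L\delta(L)}{C^2(1-\beta)}$. Thus $R(L^\gamma)$ and $S(A)$ are both $o(R(L))$, and Theorem~\ref{thm:main} gives $\frac{N^*(M,\epsilon)}{1-\epsilon}=\frac LC+(1+o(1))R(L)$. Inverting this relation completes the proof.
\end{IEEEproof}

Part 1 contains~\eqref{eq:source}. Part 2 allows $C_1=\infty$. To illustrate it, consider the Gaussian channel with unit noise variance and inputs in a set of diameter $\mathsf d\in(0,\infty)$. Here $\Lambda_{x,x'}$ is normal with mean $v/2$ and variance $v=|x-x'|^2\le\mathsf d^2$. Hence $(\mathrm L)$ holds, $C_1=\mathsf d^2/2$, and, for fixed $\epsilon$,
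\begin{align}
\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\frac{2C}{\mathsf d^2}\log N+O(1).
\end{align}

\subsection{Sharpness}

\begin{theorem}\label{thm:sharp}
There are memoryless channels with $0<C<\infty$ and $C_1<\infty$ that have the following properties.
\begin{enumerate}
\item[(a)] For any given $\alpha\in(1,2]$, condition $(\mathrm M_p)$ holds for all $p<\alpha$ and $\delta(u)\sim cu^{1-\alpha}$.
\item[(b)] $R$ is bounded and $N^*(M,\frac1M)\le\frac{\log M}C$ for all $M\ge8$. Moreover, $\log M^*(N,\epsilon)\ge\frac{NC}{1-\epsilon}-O(1)$ for every fixed $\epsilon\in(0,1)$.
\item[(c)] For any given $p>1$, condition $(\mathrm M_p)$ holds, $R$ is bounded, and, for $\epsilon=2e^{-L^p}$ and all large $M$,
\begin{align}
\frac{N^*(M,\epsilon)}{1-\epsilon}\le\frac LC+S(A)-cS(A)^{1/p}.
\end{align}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:sharp}.
\end{IEEEproof}

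By Corollary~\ref{cor:main}, the channels in (a) violate~\eqref{eq:source}. For $\alpha<2$, their second-order term is of order $N^{2-\alpha}$. Part (b) shows that~\eqref{eq:conv} fails for $p=1$. It also gives a positive error exponent at capacity, so Burnashev's formula does not follow from $C_1<\infty$ alone. Part (c) shows that the order of $r(A)$ in~\eqref{eq:conv} cannot be reduced.

\section{Supporting Results for the Converse}\label{sec:support}

Assume $(\mathrm M_p)$ with $p>1$, and fix a code with $M\ge3$, $\E\tau<\infty$, and error probability at most $\bar\epsilon$. Let $\mc C\triangleq\{\widehat W=W\}$, $\Pc\triangleq\Prob{\mc C}$, and $\mc K_t\triangleq\sigma(W,U,Y^t)$. Define
\begin{align}
\rho_m(t)\triangleq\Prob{W=m\mid\mc F_t},\qquad\ell_m(t)\triangleq\log\frac{\rho_m(t)}{1-\rho_m(t)},\qquad\ell_t\triangleq\ell_W(t).
\end{align}
We split the transmission at a time $T$ when the true message first becomes a serious candidate. The time after $T$ pays for confirmation. The time before $T$ exceeds its first-order value by a slack, and we charge every other effect to that slack.

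\subsection{Progress toward Confirmation}

Fix $a>0$ and let $\phi(z)\triangleq S(a)-S(a-z^+)$. Then $\phi(z)=0$ for $z\le0$, and Lemma~\ref{lem:basic}(a) gives
\begin{align}
0\le\phi(z)\le\min\{S(a),S(1)(1+z^+)\},\qquad\phi(z)\ge S(a)-S(1)\big(1+(a-z)^+\big).\label{eq:phi}
\end{align}

\begin{lemma}\label{lem:confirm}
For every $(\mc K_t)$-stopping time $T\le\tau$,
\begin{align}
\E{\phi(\ell_\tau)}\le\E{\phi(\ell_T)}+\E{\tau-T}+2S(1).
\end{align}
\end{lemma}
\begin{IEEEproof}
Condition on $W=m$, $T=t$, and $(U,Y^t)$, and put $z=\ell_m(t)$. If $z\ge a$, then $\phi(z)$ is already maximal. Otherwise, we build a test. Under $\hA$, continue the code with message $m$. Under $\hR$, continue it with a message drawn from the posterior conditioned on $W\ne m$. At time $\tau$, start a fresh, nearly optimal test of level $\lceil a-\ell_m(\tau)^+\rceil$, and accept when that test accepts.

The likelihood ratio of the outputs in the first stage is $e^{\ell_m(\tau)-z}$. Therefore, under $\hR$, the acceptance probability is at most
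\begin{align}
e^{-a}\,\mathbb E_{\hR}\big[(1+e^{\ell_m(\tau)})1\{\tau<\infty\}\big]\le e^{-a}(1+e^z)\le e^{-(a-z^+-1)}.
\end{align}
It follows that $S(a-z^+-1)\le\mathbb E_{\hA}[\tau-t]+\mathbb E_{\hA}[S(a-\ell_m(\tau)^++1)]$. Apply subadditivity on both sides and average.
\end{IEEEproof}

\subsection{The Candidate List and the Slack}

Fix $k\ge3$. We maintain a list that initially contains all messages. The \emph{share} of a listed message is its posterior divided by the total posterior of the list. At each time $t=0,\dots,\tau$, after observing $Y^t$, we repeatedly delete the first listed message with share at least $e^{-k}$, recomputing the shares each time, until no such message remains. Let $T$ be the time at which $W$ is deleted, with $T=\tau$ if it is never deleted. Define
\begin{align}
\mc G\triangleq\{W\text{ is deleted}\}\cup\mc C,\qquad\Delta\triangleq C\,\E T-L\,\Prob{\mc G}+k+3.\label{eq:slack}
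\end{align}
We call $\Delta$ the slack.

For $t<T$, let $e^{-d_t}$ be the share of $W$ after the deletions at time $t$. Let $e^{-d_T}$ be its share just before its deletion, or its final share if it is never deleted. Then $d_t>k$ for $t<T$, and $\rho_W(t)\le e^{-d_t}\le1$ for $t\le T$.

Let $\mc H_t$ be generated by $\mc F_t$ and the events $\{T\le s\}$, $s\le t$. On $\{T\ge t\}$, the conditional law of $W$ given $\mc H_{t-1}$ is given by the shares. Let $\overline P_t$ be the resulting conditional law of $Y_t$. For $t\le T$, define
\begin{align}
j_t\triangleq\log\frac{dP_{X_t}}{d\overline P_t}(Y_t),\qquad b_t\triangleq\log\frac{d\overline P_t}{dQ}(Y_t),\qquad\imath_t\triangleq j_t+b_t=\imath(X_t;Y_t).
\end{align}
Their conditional means are
\begin{align}
I_t\triangleq\E{j_t\mid\mc H_{t-1}},\qquad D_t\triangleq\E{b_t\mid\mc H_{t-1}}=D(\overline P_t\|Q),\qquad\mu_t\triangleq\E{\imath_t\mid\mc K_{t-1}}\in[0,C].
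\end{align}
We also use the sums
\begin{align}
\Upsilon_t\triangleq\sum_{s\le\min\{t,T\}}(C-\mu_s),\qquad\Xi_t\triangleq\sum_{s\le\min\{t,T\}}(\mu_s-\imath_s),\qquad B_t\triangleq\sum_{s\le\min\{t,T\}}b_s.
\end{align}
Channel use $t$ multiplies the share of $W$ by $e^{j_t}$, and deleting another message increases that share. Hence $d_{t-1}-d_t\ge j_t$, and, for $t\le T$,
\begin{align}
d_t=L-\sum_{s\le t}j_s-\Gamma_t=L-Ct+\Upsilon_t+\Xi_t+B_t-\Gamma_t,\label{eq:path}
\end{align}
where $\Gamma_t\ge0$ is the total gain in log-share caused by deletions.

We record three estimates. First, suppose that a message of share $q$ is about to be deleted while $W$ is listed. It equals $W$ with conditional probability $q$, so the mean gain is $(1-q)\log\frac1{1-q}\le q$. Summing over deletions gives
\begin{align}
\E{\Gamma_T}\le\Prob{W\text{ is deleted}}\le1.\label{eq:gain}
\end{align}
Second, $e^{-B_t}$ is an $(\mc H_t)$-supermartingale, so $\xi\triangleq-\inf_tB_t$ has $\E\xi\le1$.

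Third, put $p'=\min\{p,2\}$. Every real $z$ satisfies $e^z\le1+z+|z|^{p'}e^{z^+}$. Together with $(\mathrm M_p)$ and the exponential lower tail of $\imath_t$, this gives $\E{e^{\beta(\mu_t-\imath_t)}\mid\mc K_{t-1}}\le\exp(K\beta^{p'})$ for $0<\beta\le\frac12$. By Ville's inequality,
\begin{align}
\Prob{\Xi_t>K\beta^{p'-1}t+v\text{ for some }t}\le e^{-\beta v},\qquad v\ge0.\label{eq:dev}
\end{align}

\begin{lemma}\label{lem:slack}
The slack is non-negative and satisfies
\begin{align}
\E{\sum_{t\le T}(C-I_t)}=\E{\Upsilon_T}+\E{\sum_{t\le T}D_t}&\le\Delta,\label{eq:budget}\\
\E{\tau1\{\mc G^{\mathrm c}\}}&\le K(\Delta+1).\label{eq:waste}
\end{align}
For every non-increasing integrable function $h\colon[k,\infty)\to[0,\infty)$,
\begin{align}
C\,\E{\sum_{t\le T}h(d_{t-1})}\le h(k)(\Delta+k+1)+\int_k^\infty h(z)\,dz.\label{eq:occ}
\end{align}
\end{lemma}
\begin{IEEEproof}
If $W$ is deleted, then $d_T\le k$. Otherwise $T=\tau$ and $d_T\le\log\frac1{\rho_W(\tau)}$. With $\hat\rho\triangleq\rho_{\widehat W}(\tau)$, we obtain
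\begin{align}
\E{d_T1\{\mc G\}}\le k+\E{\hat\rho\log\frac1{\hat\rho}}\le k+1,\qquad\E{(d_T-L)^+1\{\mc G^{\mathrm c}\}}\le\E{\frac1{M\rho_W(\tau)}}\le1.
\end{align}
By~\eqref{eq:path} and~\eqref{eq:gain}, $\E{L-d_T}\le\mathbb E\big[\sum_{t\le T}I_t\big]+1$. Combining these three bounds gives
\begin{align}
\E{\sum_{t\le T}(C-I_t)}+\E{(L-d_T)^+1\{\mc G^{\mathrm c}\}}\le\Delta.\label{eq:budget2}
\end{align}
This proves~\eqref{eq:budget}, where the equality follows from~\eqref{eq:golden}. By Wald's identity, every $(\mc H_t)$-stopping time $\sigma\le T$ then satisfies
\begin{align}
\E{B_\sigma^+}\le\E{B_\sigma+\xi}\le\E{\sum_{t\le T}D_t}+1\le\Delta+1.\label{eq:B}
\end{align}

For a small fixed $\beta$, \eqref{eq:dev} shows that $\zeta\triangleq\sup_t(\Xi_t-Ct/2)$ has mean at most $K$. By~\eqref{eq:path},
\begin{align}
CT/2\le(L-d_T)^++\Upsilon_T+B_T^++\zeta.
\end{align}
Since $T=\tau$ on $\mc G^{\mathrm c}$, \eqref{eq:budget}, \eqref{eq:budget2}, and~\eqref{eq:B} give~\eqref{eq:waste}.

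For~\eqref{eq:occ}, let $\kappa_t\triangleq d_t-B_t+\min_{0\le s\le t}B_s$. Then $\kappa_t\le d_t$, $\kappa_{t-1}-\kappa_t\ge\imath_t$, and $\kappa_T\ge-(B_T+\xi)$. The function $F(z)\triangleq\int_0^zh(\max\{v,k\})\,dv$ is concave and non-decreasing on $\mathbb R$. Put $h_t\triangleq h(\max\{\kappa_{t-1},k\})$. For $t\le T$, this weight is $\mc K_{t-1}$-measurable and lies in $[h(d_{t-1}),h(k)]$. Concavity gives $F(\kappa_{t-1})-F(\kappa_t)\ge h_t\imath_t$. Summing and using~\eqref{eq:B},
\begin{align}
\E{\sum_{t\le T}h_t\mu_t}\le F(\infty)+h(k)\E{B_T+\xi}\le kh(k)+\int_k^\infty h(z)\,dz+h(k)\left(\E{\sum_{t\le T}D_t}+1\right).
\end{align}
Add $\mathbb E\big[\sum_{t\le T}h_t(C-\mu_t)\big]\le h(k)\E{\Upsilon_T}$ and apply~\eqref{eq:budget}.
\end{IEEEproof}

\subsection{Confirmation Obtained during Communication}

A single output can move the true message from a small posterior to a posterior near one, which saves confirmation time. The next lemma bounds this saving.

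\begin{lemma}\label{lem:head}
Fix $\theta>0$. For every $a>0$, there is a choice of $k\in[3,Kr(a)]$ for which
\begin{align}
\E{\phi(\ell_T)}\le\theta\Delta+Kr(a).
\end{align}
\end{lemma}
\begin{IEEEproof}
Since $\ell_0<0$, only $T\ge1$ contributes. Suppose that $T=t$ and $\ell_t>0$. Immediately after channel use $t$, the share of $W$ is $e^{j_t-d_{t-1}}\ge\rho_W(t)>\frac12$. Because $d_{t-1}>k\ge3$,
\begin{align}
\imath_t-b_t>d_{t-1}-\log2\ge\frac{d_{t-1}}4+\frac k2.
\end{align}
Thus $\imath_t>d_{t-1}/4$ or $b_t<-k/2$. Write $f=d\overline P_t/dQ$. Then $D_t=\int(f\log f-f+1)\,dQ$, and the integrand is non-negative and exceeds $\frac17$ where $f\le\frac12$. Hence
\begin{align}
\Prob{b_t<-k/2\mid\mc H_{t-1}}\le e^{-k/2}Q[f\le\tfrac12]\le7e^{-k/2}D_t.
\end{align}
Markov's inequality, \eqref{eq:phi}, and~\eqref{eq:budget} give
\begin{align}
\E{\phi(\ell_T)}\le7S(a)e^{-k/2}\Delta+\E{\sum_{t\le T}h(d_{t-1})},\qquad h(z)\triangleq4^pV_pS(a)z^{-p}.
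\end{align}
Choose $k=K(1+S(a)^{1/p})$, with $K$ so large that $7S(a)e^{-k/2}\le\theta/2$ and $h(k)\le C\theta/2$. Since $\int_k^\infty h=kh(k)/(p-1)$, the claim follows from~\eqref{eq:occ}.

Now assume $(\mathrm L)$. For $t\le T$, we have $\ell_{t-1}\le1-d_{t-1}$. The increment $\ell_t-\ell_{t-1}$ is the log-likelihood ratio of $P_{X_t}$ against a mixture of conditional output distributions. The function $z\mapsto(v-\log z)^+$ is convex for every $v$, so $\E{\ell_t^+\mid\mc K_{t-1}}\le\psi(d_{t-1}-1)$. By~\eqref{eq:phi},
\begin{align}
\E{\phi(\ell_T)}\le S(1)+\E{\sum_{t\le T}h(d_{t-1})},\qquad h(z)\triangleq S(1)\psi(z-1).
\end{align}
Choose a constant $k$ with $h(k)\le C\theta$ and apply~\eqref{eq:occ}.
\end{IEEEproof}

\subsection{The Truncation Loss}

At time $t$, the remaining uncertainty is about $L-Ct$, and $j_t$ cannot exceed it. This should cost $\delta(L-Ct)$ per channel use. A code could avoid the cost by letting some messages fall behind and giving them the heavy-tailed inputs. We show that falling behind uses more slack than it saves.

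\begin{lemma}\label{lem:trunc}
Fix $\eta\in(0,1)$ and $\gamma\in(\frac1p,1)$. For every $k\ge3$,
\begin{align}
\Delta/C\ge(1-\eta)\Pc\big[R(L)-R(L^\gamma)\big]-Kk.
\end{align}
\end{lemma}
\begin{IEEEproof}
By Lemma~\ref{lem:basic}(c), we may assume that $p<2$ and that $L$ is large. Put $w\triangleq L^\gamma/8$. Since $2-p<\frac1p<\gamma$, we have $R(L)\le Kw$, so we may also assume that $k\le w$. All $o(1)$ terms below tend to zero as $L\to\infty$, uniformly over codes. Set
\begin{align}
n\triangleq\left\lfloor\frac{L-4w}C\right\rfloor,\qquad u_t\triangleq L-C(t-1)+3w,\qquad1\le t\le n.
\end{align}
Taking $\beta=\frac12L^{-1/p}$ in~\eqref{eq:dev} gives
\begin{align}
\Prob{\max_{t\le n}\Xi_t>KL^{1/p}+v}\le\exp\left(-\frac v{2L^{1/p}}\right).\label{eq:dev2}
\end{align}

\emph{Step 1: falling behind is rare.} Let $\mc L$ be the event that $d_{t-1}>u_t$ for some $t\le\min\{n,T\}$. By~\eqref{eq:path}, on $\mc L$ one of $\Upsilon_T$, $\max_tB_t$, and $\max_{t\le n}\Xi_t$ exceeds $w$. We bound the first by~\eqref{eq:budget}, the second by~\eqref{eq:B} at the first passage over $w$, and the third by~\eqref{eq:dev2}. This gives
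\begin{align}
\Prob{\mc L}\le K(\Delta+1)/w.
\end{align}

\emph{Step 2: the loss in one channel use.} On $\{T\ge t\}$ and given $\mc H_{t-1}$, the variable $j_t$ is the information density of an input distribution. The definition of $C(u)$ therefore gives
\begin{align}
C-I_t\ge\delta(u_t)-\E{(j_t-u_t)^+\mid\mc H_{t-1}}.
\end{align}
Since $j_t\le d_{t-1}$,
\begin{align}
(j_t-u_t)^+\le1\{d_{t-1}>u_t\}(\imath_t-u_t/2)^++(-b_t-u_t/2)^+.
\end{align}
On $\{T\ge t\}$, the first term has expectation at most $K\Prob{\mc L}u_t^{1-p}$ by $(\mathrm M_p)$, and the second has expectation at most $e^{-u_t/2}$. Moreover, $\sum_{t\le n}u_t^{1-p}\le KL^{2-p}=o(w)$. Summing over $t\le n$ and using~\eqref{eq:budget} and Step 1,
\begin{align}
(1+o(1))\Delta\ge\Prob{T\ge n}\sum_{t=1}^n\delta(u_t)-K.\label{eq:step2}
\end{align}

\emph{Step 3: successful transmissions last until time $n$.} Because $k\le w$, the event $\mc C\cap\{d_T>w\}$ forces $\rho_{\widehat W}(\tau)<e^{-w}$. Its probability is therefore at most $e^{-w}$. On $\{T\le n,\ d_T\le w\}$, \eqref{eq:path} gives $\Xi_n^-+\xi+\Gamma_T\ge3w$. The martingale $\Xi$ has mean zero, so $\E{\Xi_n^-}=\E{\Xi_n^+}\le KL^{1/p}$ by~\eqref{eq:dev2}. By Markov's inequality,
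\begin{align}
\Prob{T\ge n}\ge\Pc-e^{-w}-KL^{1/p}/w=(1-o(1))\Pc.
\end{align}

Finally, $\delta$ is non-increasing, $u_1\ge L$, and $u_n\le8w=L^\gamma$. Hence
\begin{align}
\sum_{t=1}^n\delta(u_t)\ge\frac1C\int_{L^\gamma}^L\delta(u)\,du=C\big[R(L)-R(L^\gamma)\big].
\end{align}
Substitution in~\eqref{eq:step2} proves the lemma.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove~\eqref{eq:conv}. Take a code with error probability at most $\epsilon$. Set $a=A$, and choose $k$ by Lemma~\ref{lem:head} with $\theta=\frac\eta{4C}$. Lemmas~\ref{lem:confirm} and~\ref{lem:head} and the definition~\eqref{eq:slack} give
\begin{align}
\E\tau\ge\frac LC\Prob{\mc G}+\left(1-\frac\eta4\right)\frac\Delta C+\E{\phi(\ell_\tau)}-Kr(A).
\end{align}
Let $g\triangleq\min\{\tau+1,L\}$. An error occurs either on $\mc G\setminus\mc C$, where we use $L\ge g$, or on $\mc G^{\mathrm c}$, where we use~\eqref{eq:waste}. Thus
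\begin{align}
\frac LC\Prob{\mc G}+\frac{\eta\Delta}{4C}\ge\frac LC\Pc+c\,\E{g1\{\mc C^{\mathrm c}\}}-K.
\end{align}
We apply Lemma~\ref{lem:trunc}, with $\eta/2$ in place of $\eta$, to the remaining $(1-\frac\eta2)\Delta/C$, and we apply~\eqref{eq:phi} on $\mc C$. This yields
\begin{align}
\E\tau\ge{}&\Pc\left(\frac LC+S(A)+(1-\eta)\big[R(L)-R(L^\gamma)\big]\right)-Kr(A)\notag\\
&+c\,\E{g1\{\mc C^{\mathrm c}\}}-S(1)\,\E{(A-\ell_\tau)^+1\{\mc C\}}.\label{eq:assembled}
\end{align}
Since $\Pc\ge1-\epsilon\ge1-\bar\epsilon$, it remains to show that the second line is at least $-K$.

Conditioning on $\mc F_\tau$ shows that every non-negative $\mc F_\tau$-measurable $Z$ satisfies
\begin{align}
\E{Ze^{-\ell_\tau}1\{\mc C\}}\le\E{Z1\{\mc C^{\mathrm c}\}}.\label{eq:odds}
\end{align}
If $A=\log\frac1\epsilon$, then $(A-\ell_\tau)^+\le e^{A-\ell_\tau}$. By~\eqref{eq:odds} with $Z=1$, the last expectation in~\eqref{eq:assembled} is at most one.

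If $A=\log L$, put $c'=\min\{1,c/S(1)\}$. Then
\begin{align}
(A-\ell_\tau)^+\le\log\frac Lg+c'ge^{-\ell_\tau}+\log\frac1{c'}.
\end{align}
By~\eqref{eq:odds} with $Z=g$, the middle term is absorbed by $c\,\E{g1\{\mc C^{\mathrm c}\}}$. Fano's inequality, applied to the code truncated at time $n$, gives
\begin{align}
L\,\Prob{\mc C,\tau\le n}\le Cn+\log2\le(C+1)(n+1).
\end{align}
Hence $\Prob{\mc C,\ \log(L/g)>u}\le(C+1)e^{-u}$ for $u>0$, and $\E{1\{\mc C\}\log(L/g)}\le C+1$. This proves~\eqref{eq:conv}.
\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

In each example, $D(P_x\|Q)$ does not depend on $x$, and some input distribution induces $Q$. By~\eqref{eq:golden}, this common value is $C$, and $Q$ is the distribution defined in Section~\ref{sec:notation}.

\emph{Part (a).} The input is an infinite binary sequence $x$. The channel draws an integer $J\ge1$ with $\Prob{J=j}$ proportional to $j^{-1-\alpha}$. It outputs $J$ together with $J$ bits. With probability $\frac12$ these are the first $J$ bits of $x$, and otherwise they are uniformly random. Under $Q$, the bits are uniform given $J$.

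The law of $\imath$ does not depend on $x$. It equals $\log\frac{1+2^J}2$ with conditional probability $\frac{1+2^{-J}}2$ and equals $-\log2$ otherwise. Thus $(\mathrm M_p)$ holds for $p<\alpha$, and $\E{(\imath-u)^+}\sim cu^{1-\alpha}$. Also $\Lambda_{x,x'}\le\log(1+2^J)$, so $C_1<\infty$.

The uniform input gives $\delta(u)\le\E{(\imath-u)^+}$. For any input distribution $P$ and any $v$,
\begin{align}
e^{-\min\{\imath,v\}}\le e^{-v}+e^{-\imath}\le e^{-\min\{\imath_P,u\}}\left(e^{u-v}+\frac{dQ}{dP_Y}\right).
\end{align}
Taking logarithms and applying Jensen's inequality gives $\E{\min\{\imath_P,u\}}\le\E{\min\{\imath,v\}}+e^{u-v}$. With $v=u+2\log u$, we get $\delta(u)\ge\E{(\imath-v)^+}-u^{-2}$. Hence $\delta(u)\sim cu^{1-\alpha}$.

\emph{A common construction for (b) and (c).} For each $M\ge M_0\ge8$, \emph{block $M$} is a channel with input $m\in[M]$ and parameters $\pi_M\le1$ and $e_M\le\frac1M$. It outputs an erasure with probability $1-\pi_M$. Otherwise it outputs $m$ with probability $1-e_M$ and a uniform element of $[M]$ with probability $e_M$. Its capacity is $\pi_Mc_M$, where $\log M-1\le c_M\le\log M$.

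The full channel outputs the sequence of outputs of all blocks. The input $(M,m)$ feeds $m$ to block $M$ and independent uniform letters to the other blocks. Let $Q$ be the output law when all blocks receive uniform letters. Within an unerased block, the density with respect to the uniform law lies in $[e_M,M]$. Therefore
\begin{align}
C_1\le2\sup_M\pi_M\log\frac M{e_M}.\label{eq:blockC1}
\end{align}

\emph{Part (b).} Take $M_0=8$, $e_M=\frac1M$, and $\pi_M=1/c_M$. Then $C=1$, and $C_1<\infty$ by~\eqref{eq:blockC1}. A uniform input to block $8$ achieves capacity with bounded information density, so $R$ is bounded. To send one of $M$ messages, repeat $(M,W)$ until block $M$ is unerased, and decode to its output. The expected time is $c_M\le\log M$, and the error probability is at most $\frac1M$. For $\epsilon\ge\frac1M$, run this code with probability $\frac{1-\epsilon}{1-1/M}$ and otherwise stop at time zero. This gives the second assertion.

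\emph{Part (c).} With $L=\log M$, take $\pi_M=L^{-p}$ and $e_M=e^{-L^p}$, and choose $M_0$ so that $L^{1-p}\le\frac14$. Enlarge the input to $(M,m,z)$, where the bit $z$ is sent through a binary symmetric channel of capacity $\frac12-\pi_Mc_M\in[\frac14,\frac12]$. Its output bit is appended to the channel output and is uniform under $Q$. Then $C=\frac12$, $C_1<\infty$, and $R$ is bounded as before. Condition $(\mathrm M_p)$ holds because $\pi_M(L^p+e_ML^{p^2})$ is bounded.

Use the code of Appendix~\ref{app:ach} with level $a=L^p$, modified as follows. In a communication step, the messages draw independent fair bits $z$, the encoder sends $(M,W,z)$, and the scores $\Sigma_m$ are computed from the binary output alone. If block $M$ is unerased during a communication step, the decoder stops and decodes to its output. The error probability is at most $2e^{-a}=\epsilon$.

By Wald's identity, the expected number of communication steps is at most $\frac{L+K}{C-L^{1-p}}=\frac LC+o(L)$. Tests of false messages still take expected time at most $K$. The test of the true message starts only after at least $L$ communication steps, because each step adds at most $\log2$ to its score. It therefore starts with probability at most $(1-L^{-p})^L\le1-\frac12L^{1-p}$, independently of its own duration. Hence
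\begin{align}
\E\tau\le\frac LC+\left(1-\tfrac12L^{1-p}\right)S(a)+o(L).
\end{align}
Since $S(a)=\Theta(L^p)$ and $A=a-\log2$, the claim follows.
\hfill\IEEEQED

\section{Conclusion}\label{sec:conclusion}

Over general alphabets, the second-order cost of VLF coding has a confirmation part $S$ and a truncation part $R$. Among channels with finite $C_1$ and a uniformly bounded information-density moment of some order above one, the expansion of~\cite{Yavas} holds exactly when $R(L)=o(\log L)$. Our bounds determine the second-order term whenever $S(A)+R(L)\to\infty$ and $R(L^\gamma)$ is negligible compared with this sum. They leave its constant open in the remaining cases, such as $\delta(u)\sim c/u$. For channels with only a bounded first moment, the achievability bound still holds, but Theorem~\ref{thm:sharp}(b) shows that it need not be tight.

\appendices

\section{Proof of the Achievability Bound in Theorem~\ref{thm:main}}\label{app:ach}

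Fix $a>0$. We construct a code with error probability at most $e^{-a}$. Each message chooses its input distribution according to its own remaining distance from a threshold. Each message also has its own test, which is paused and resumed but never restarted.

\emph{The tests.} Let $\Lambda(j)$ be the log-likelihood ratio of $\hA$ against $\hR$ after $j$ steps of a test, given its seed. We need a test of level $a$ with $\sigma\ge1$ such that
\begin{align}
\mathbb E_{\hA}[\sigma]\le S(a)+K\log(2+S(a)),\qquad\sum_{j\ge0}\mathbb E_{\hR}\big[1\{\sigma>j\}e^{\Lambda(j)/2}\big]\le K.\label{eq:prompt}
\end{align}
Under $\hR$, a step with inputs $(x,x')$ multiplies $e^{\Lambda/2}$ by a factor with conditional mean $\int\sqrt{dP_x\,dP_{x'}}\le1$. Since $C>0$, we can fix a pair for which this coefficient is some $\lambda<1$, and an integer $b$ with $\lambda^b\le\frac14$.

Start from a test of level $a$ with $\mathbb E_{\hA}[\sigma]\le S(a)+1$. For $i=0,1,\dots$, perform $b$ extra steps with the fixed pair and then the next $2^i$ steps of the original test. Accept when the original test accepts, but not before the first $b$ extra steps end. The extra outputs enter $\Lambda$ but not the stopping rule. There are at most $b(1+\log_2(1+\sigma))$ extra steps, where $\sigma$ is the original duration, so Jensen's inequality gives the first bound in~\eqref{eq:prompt}. The sum in~\eqref{eq:prompt} is at most $\sum_i(b+2^i)4^{-i}$.

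Under $(\mathrm L)$, we use instead the fixed-pair test from the proof of Lemma~\ref{lem:basic}(d), which has $\mathbb E_{\hA}[\sigma]\le S(a)+K$. Its pair satisfies $\mathbb E_x[\Lambda_{x,x'}^+]\ge C_1/2$ and $\mathbb E_x[(\Lambda_{x,x'}^+)^2]\le K$. By the Paley--Zygmund inequality, $P_x[\Lambda_{x,x'}\ge C_1/4]\ge c$. Hence the total variation distance of the pair is bounded below, and $\int\sqrt{dP_x\,dP_{x'}}\le1-c$, uniformly in $a$. The sum in~\eqref{eq:prompt} is then bounded by a geometric series.

\emph{The communication steps.} For each integer $i\ge1$, choose an input distribution $P^{(i)}$ with
\begin{align}
\E{\min\{\imath_{P^{(i)}}(X;Y),i\}}\ge c_i\triangleq C(i)-2^{-i}.
\end{align}
Fix $i_0\ge1$ with $c_{i_0}\ge\frac C{1+\eta}$, and let $i(v)\triangleq\max\{i_0,\lceil v\rceil\}$. Message $m$ has a score $\Sigma_m(n)$ after $n$ communication steps, with $\Sigma_m(0)=0$. In the next communication step, it uses fresh common randomness to draw a letter $X^{(m)}\sim P^{(i)}$, where $i=i(L-\Sigma_m(n))$. The encoder sends the letter of the true message. On output $Y$, each score is increased by $\min\{\imath_{P^{(i)}}(X^{(m)};Y),i\}$, with that message's own $i$. We set this increment to $-\infty$ where the output density of $P^{(i)}$ vanishes. A score of $-\infty$ is never updated.

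\emph{The schedule.} Give each message an independent copy of the test, and let $\Lambda_m$ be the current log-likelihood ratio of test $m$. Before each channel use, look for the first message with $\Sigma_m+\Lambda_m\ge L$. If there is one, advance its test by one step. In that step the encoder follows $\hA$ if $m=W$ and $\hR$ otherwise. If there is none, perform a communication step. The decoder outputs $m$ as soon as test $m$ accepts.

\emph{Analysis.} Condition on $W=w$. By memorylessness, we may generate the infinite sequence of communication steps and the $M$ test transcripts in advance and independently. The schedule only determines how far each is read. There are three kinds of steps.

First, the test of $w$ takes expected time at most $\mathbb E_{\hA}[\sigma]$.

Second, let $m\ne w$. Its letters are conditionally independent of the outputs, so $e^{\Sigma_m(n)}$ is a supermartingale and $\Prob{\sup_n\Sigma_m(n)\ge z}\le e^{-z}$. Step $j+1$ of test $m$ is performed only if step $1$ was performed. It therefore requires $\sigma_m>j$ and $\sup_n\Sigma_m(n)\ge L+\Lambda_m(j)^-$. By independence, its probability is at most
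\begin{align}
\frac1M\,\mathbb E_{\hR}\big[1\{\sigma>j\}\min\{1,e^{\Lambda(j)}\}\big]\le\frac1M\,\mathbb E_{\hR}\big[1\{\sigma>j\}e^{\Lambda(j)/2}\big].
\end{align}
By~\eqref{eq:prompt}, all false tests together take expected time at most $K$. Likewise, the decoder outputs $m$ with probability at most $e^{-a}/M$. The error probability is thus at most $e^{-a}$.

Third, let $\zeta\triangleq-\inf_j\Lambda_w(j)\ge0$, so that $\E\zeta\le1$. The number of communication steps is at most
\begin{align}
n^*\triangleq\inf\{n\colon\Sigma_w(n)\ge L+\zeta\}.
\end{align}
The function $F(z)\triangleq\int_0^zdv/c_{i(v)}$ is concave on $\mathbb R$, with supergradient $1/c_{i(z)}\le2/C$ at $z$. When $L-\Sigma_w(n)=z$, the next increment of $\Sigma_w$ has mean at least $c_{i(z)}$. Hence, given $\zeta$, the process $F(L-\Sigma_w(n))+n$ is a supermartingale. The truncation of the increments ensures that $L-\Sigma_w(n)\ge-\zeta-i_0$ for $n\le n^*$. Optional stopping gives $\E{n^*}\le F(L)+2(1+i_0)/C$. For $v\ge0$,
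\begin{align}
\frac1{c_{i(v)}}-\frac1C\le\frac{1+\eta}{C^2}\big(\delta(v)+2^{-v}\big),
\end{align}
so $\E{n^*}\le\frac LC+(1+\eta)R(L)+K$.

Now take $a=A$. The expected length $N'$ of the code is at most
\begin{align}
\frac LC+S(A)+(1+\eta)R(L)+K\log(2+S(A)).
\end{align}
The last term is at most $Kr(A)$ in general, and it is replaced by $K$ under $(\mathrm L)$. Run the code with probability $\frac{1-\epsilon}{1-e^{-A}}\le1$, and otherwise stop at time zero. The error probability is at most $\epsilon$, and
\begin{align}
\frac{N^*(M,\epsilon)}{1-\epsilon}\le\frac{N'}{1-e^{-A}}\le N'+\frac{e^{-A}N'}{1-\bar\epsilon}.
\end{align}
Since $N'\le K(L+A)$ and $L\le e^A$, the last term is bounded. This proves~\eqref{eq:ach}.
\hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:basic}}\label{app:basic}

\emph{Parts (a) and (b).} Monotonicity is clear. Running two tests in succession adds their levels, which proves subadditivity. By monotone convergence, $C_1(u)\uparrow C_1>0$.

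For the upper bound, repeat a pair $(x,x')$ with $\mathbb E_x[\min\{\Lambda_{x,x'},u\}]=v>0$, and accept when the sum of these truncated log-likelihood ratios reaches $a$. The test has level $a$ by Ville's inequality, and $\mathbb E_{\hA}[\sigma]\le(a+u)/v$ by Wald's identity. In particular $S(1)<\infty$, and subadditivity completes (a).

For the lower bound, take a test of level $a$ with $\mathbb E_{\hA}[\sigma]<\infty$, and let $\Lambda(\sigma)$ be its final log-likelihood ratio. A change of measure gives
\begin{align}
\mathbb P_{\hA}[\Lambda(\sigma)\le a-v]\le e^{a-v}\,\mathbb P_{\hR}[\sigma<\infty]\le e^{-v}.
\end{align}
Hence $\mathbb E_{\hA}[\min\{\Lambda(\sigma),a\}]\ge a-1$. By Wald's identity, this expectation is at most $C_1\mathbb E_{\hA}[\sigma]$. Also, $\min\{\Lambda(\sigma),a\}$ is at most the sum of the positive parts of the increments, each truncated at $a$. Each such term has conditional mean at most $C_1(a)+1$. This proves the lower bound. The asymptotic statements follow by letting $u\to\infty$ after $a\to\infty$, and by taking $u=a$.

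\emph{Part (c).} A deterministic input gives $C(u)\ge0$, and monotone convergence gives $C(u)\uparrow C$. For every $P$, we have $\imath_P=\imath+\log\frac{dQ}{dP_Y}$, and the last term exceeds $v$ with probability at most $e^{-v}$. Under $(\mathrm M_p)$, it follows that $\sup_P\E{(\imath_P^+)^p}\le K$. Moreover,
\begin{align}
\int_0^L\delta(u)\,du\le L\big(C-I(P)\big)+\int_0^L\E{(\imath_P-u)^+}du.
\end{align}
For $p=2$, the last integral is at most $\frac12\E{(\imath_P^+)^2}\le K$. For $1<p<2$, its integrand is at most $Ku^{1-p}$. Let $I(P)\to C$.

\emph{Part (d).} We have $C_1\le\psi(0)\le u+\psi(u)<\infty$ for a suitable $u$, and $\mathbb E_x[(\Lambda_{x,x'}^+)^2]\le2\int_0^\infty\psi$. By~\eqref{eq:golden}, $Q$ is a limit in total variation of mixtures of the $P_{x'}$. Along a subsequence, their densities with respect to $Q$ tend to one almost surely. Convexity and Fatou's lemma give $\mathbb E_x[(\imath(x;Y)-u)^+]\le\psi(u)$. This bounds the second moment of $\imath^+$, and $\imath^-$ has an exponential tail, so $(\mathrm M_2)$ holds.

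Choose a pair with $D(P_x\|P_{x'})\ge C_1\frac{a+1}{a+2}$, repeat it, and accept when the log-likelihood ratio exceeds $a$. Lorden's inequality~\cite{Lorden} states that a random walk with increments $Z$ of mean $\mu>0$ exceeds $a\ge0$ after at most $a/\mu+\E{(Z^+)^2}/\mu^2$ steps on average. Thus $\mathbb E_{\hA}[\sigma]\le a/C_1+K$. Part (b) gives the matching lower bound.
\hfill\IEEEQED

\end{document}
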